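\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem*{theorem*}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{corollary*}{\bf Corollary}
\newtheorem*{question*}{\bf Question}

\title{Potholder Diagrams from Bridge Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Even-Zohar, Hass, Linial and Nowik that potholder curves carry all knots. Starting from a bridge position, we straighten all the strands but one by repeating a single move. What remains is a potholder. The argument extends to links, and shows that the narrowest potholder diagram of a knot with bridge number~$b$ has $2b-1$ columns.
\end{abstract}

\maketitle

\section{Introduction}

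A planar curve \emph{carries} a knot if its double points can be resolved into over- and undercrossings so as to give a diagram of that knot. A sequence of curves is \emph{universal} if each knot is carried by all of its terms from some point on.

A \emph{potholder} is built from an odd number of vertical \emph{columns}, numbered from left to right, and an odd number of horizontal \emph{rows}, numbered from bottom to top. Columns $1,2$ are joined at the top, columns $2,3$ at the bottom, and so on, forming a simple arc~$V$. Rows $1,2$ are joined on the right, rows $2,3$ on the left, and so on, forming a simple arc~$H$. The two arcs are connected at the lower left and upper right corners, as in Figure~\ref{figPlat}. We write $P_n$ for the potholder with $2n+1$ columns and $2n+1$ rows.

Even-Zohar, Hass, Linial and Nowik~\cite{EHLN19} proved that these curves are universal. Our purpose is to give a simpler proof of their theorem.

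\begin{theorem}\label{knots}
Every knot is carried by $P_n$ for all sufficiently large $n$.
\end{theorem}

They proved a version for links as well, which we also recover.

\begin{theorem}\label{links}
Every $k$-component link is carried by the union of $k$ parallel copies of $P_n$, for all sufficiently large $n$.
\end{theorem}

\begin{figure}[hb]
\centering
\begin{tikzpicture}[scale=0.5,line width=1.2pt]
\draw (0,1.2)--(0,0)--(1,0)--(1,1.2) (2,1.2)--(2,0)--(3,0)--(3,1.2);
\draw (1,4.8)--(1,6)--(2,6)--(2,4.8) (3,4.8)--(3,6)--(4,6)--(4,4.8);
\draw[thin,fill=black!8] (-0.5,1.2) rectangle (4.5,4.8);
\node at (2,3) {braid};
\foreach \x in {0,1,2,3} \node at (\x,-0.6) {\small $\x$};
\foreach \x in {1,2,3,4} \node at (\x,6.6) {\small $\x$};
\begin{scope}[xshift=9cm,rounded corners=4pt]
\draw[gray] (0,0.5)--(0,0)--(1,0)--(1,6)--(2,6)--(2,0)--(3,0)--(3,6)--(4,6)--(4,5.5);
\draw (0,0.5)--(0,1)--(4,1)--(4,2)--(0,2)--(0,3)--(4,3)--(4,4)--(0,4)--(0,5)--(4,5)--(4,5.5);
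\node[gray] at (2.5,-0.6) {$V$};
\node at (4.7,3.5) {$H$};
\end{scope}
\end{tikzpicture}
\caption{A $3$-plat, and the potholder with $3$ columns and $5$ rows}
\label{figPlat}
\end{figure}

\bigskip\noindent
{\bf The Route through Meanders}

\nopagebreak\medskip\noindent
The proof in~\cite{EHLN19} consists of three constructions. A diagram is first turned into a \emph{meander}, that is, a union of two simple arcs. The common endpoints of the arcs are then brought to a single face. Finally, the permutation of the meander is used to prescribe the crossings of a potholder, and the two diagrams are compared by means of a third one. The first two steps have a longer history, see~\cite{VH60,AST11} and the account in~\cite{BM18}. The recent exposition by Appenzeller and Quintanilha~\cite{AQ26} follows the same three steps. For links, \cite{EHLN19} needs two further constructions, one to make the components parallel and one to cancel the twists that arise between them.

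\bigskip\noindent
{\bf The Route through Bridges}

\nopagebreak\medskip\noindent
Put a knot in bridge position, and number its strands in the order in which it traverses them. The bridge from one strand to the next can be dragged along any path. Dragging it along the reverse of the earlier strand makes that strand straight. In this way every strand but the last is straightened. The straight strands are the columns of a potholder, and the last strand supplies the rows.

This is the whole proof of Theorem~\ref{knots}, and Sections~\ref{secPlats} and~\ref{secKnots} give the details. Links are treated in Section~\ref{secLinks}. Since the number of strands never changes, we also obtain the following sharp statement, which to our knowledge is new.

\begin{corollary}\label{width}
The least number of columns in a potholder diagram of a knot with bridge number $b$ is $2b-1$.
\end{corollary}

\smallskip\noindent
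{\bf Remark.}
The idea of representing knots by braids with a single moving strand is due to Makanin~\cite{Mak89}, who did so for closed braids. Kneissler~\cite{Kne99} showed that every conjugacy class of braids contains what he calls a woven braid, and deduced that all links are closures, and also plats, of woven braids. These are the closest predecessors of our Lemma~\ref{straight}. That potholders are plats with one moving strand is noted in~\cite[Section~5]{EHLN19}, where it is used in the opposite direction. Dragging a bridge is a standard move on plats~\cite{Hil75,Bir76}, and we use it in the form given by Mostovoy and Stanford~\cite{MS03}. Treating the strands one at a time goes back to Artin's combing~\cite{Art47}. Our contribution is to combine the last two ideas, so that a bridge position leads directly to a potholder.

\section{Plats}\label{secPlats}

Write $\R^3=\C\times\R$ and call the second coordinate the height. Diagrams are obtained by forgetting the imaginary part of the first coordinate. A \emph{strand} is the graph $\{(\gamma(t),t)\}$ of a piecewise smooth path $\gamma:[0,1]\to\C$, and it is \emph{straight} if $\gamma$ is constant. A \emph{braid} is a finite set of disjoint strands. We use one standard fact, the homotopy lifting property of the Fadell--Neuwirth fibration~\cite{FN62}.

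\begin{itemize}
\item[$(*)$] Any deformation of some of the strands of a braid, through disjoint strands with fixed endpoints, extends to such a deformation of the whole braid.
\end{itemize}

Let $m$ be odd. Consider a braid in which strand $j$ is a loop based at $j$ for $1\le j\le m$, and strand $m+1$ is a path from $0$ to $m+1$. Close it up with the segments
\[
[1,2],\,[3,4],\dots,[m,m+1] \text{ at the top,}\qquad
[0,1],\,[2,3],\dots,[m-1,m] \text{ at the bottom,}
\]
which we call \emph{bridges}. We call the resulting knot an \emph{$m$-plat}, see Figure~\ref{figPlat}. For each $1\le j\le m$, the bridge $[j,j+1]$ joins strand $j$ to strand $j+1$. Borrowing terms from~\cite{AQ26}, the first $m$ strands are the \emph{warp} and the last one is the \emph{weft}.

The first lemma is the classical bridge position with its strands put in order. Compare~\cite[Theorem~1]{MS03}.

\begin{lemma}\label{plat}
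A knot with bridge number $b$ is isotopic to a $(2b-1)$-plat.
\end{lemma}

\begin{proof}
Pull the $b$ maxima up and the $b$ minima down, so that the knot consists of $2b$ strands, $b$ disjoint arcs in the top plane, and $b$ disjoint arcs in the bottom plane. Number the strands in order along the knot, starting upwards. Disjoint arcs in a plane can be shrunk and then moved about at will. Hence an isotopy of the top plane takes its arcs to the top bridges, with each strand ending at its prescribed point. Perform this isotopy gradually as the height approaches $1$, so that strands remain strands. Do the same at the bottom.
\end{proof}

\begin{lemma}\label{straight}
Every $m$-plat is isotopic to an $m$-plat with straight warp.
\end{lemma}

\begin{proof}
Suppose that strands $1,\dots,j-1$ are straight, where $1\le j\le m$. Then strand~$j$ is a loop $\gamma$ in $\Omega=\C\setminus\{1,\dots,j-1\}$. Say the bridge $[j,j+1]$ is at the top. The other case is the same, upside down.

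Choose a loop $\delta$ at $j$ that is homotopic in $\Omega$ to $\gamma^{-1}$ and avoids all integers other than~$j$. Add a layer on top of the braid, in which strands $j$ and $j+1$ travel side by side along $\delta$ and the others are straight, as in Figure~\ref{figDrag}. To be precise, strand $j+1$ moves in to $j+\varepsilon$, follows $\delta+\varepsilon$ while strand $j$ follows~$\delta$, and moves back out. For small $\varepsilon>0$ the horizontal segments between these two strands form a band that misses all other strands. The bridge slides back down this band, so the knot type has not changed.

Strand $j$ now traces $\gamma\delta$, which is null-homotopic in $\Omega$. By~$(*)$ we can straighten it while strands $1,\dots,j-1$ stay fixed. The lemma follows by induction on~$j$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,line width=1.2pt]
\draw (1,2)--(1,3)--(2,3)--(2,2) (3,2)--(3,3)--(4,3)--(4,2);
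\draw[thin,fill=black!8] (0.3,0.8) rectangle (4.7,2);
\node at (2.5,1.4) {braid};
\node at (6,2.5) {\Large $\to$};
\begin{scope}[xshift=7cm]
\draw[double,double distance=5pt] (1.5,4) to[out=90,in=-90] (3.2,5.5);
\draw[white,line width=5pt] (2,4)--(2,5.8);
\draw (1,2)--(1,6)--(2,6)--(2,2);
\draw[white,line width=11pt] (3.2,2.5) to[out=90,in=-90] (1.5,4);
\draw[double,double distance=5pt] (3.2,2.5) to[out=90,in=-90] (1.5,4);
\draw (3,2)--(3,2.5) (4,2)--(3.4,2.5);
\draw (3,5.5)--(3,6)--(4,6)--(3.4,5.5);
\node at (3.6,4) {$\delta$};
\draw[thin,fill=black!8] (0.3,0.8) rectangle (4.7,2);
\node at (2.5,1.4) {braid};
\end{scope}
\end{tikzpicture}
\caption{Dragging the bridge $[3,4]$ along a loop $\delta$}
\label{figDrag}
\end{figure}

\section{Potholder Knots}\label{secKnots}

It remains to draw a plat with straight warp.

\begin{theorem*}[\bf\ref{knots}]
Every knot is carried by $P_n$ for all sufficiently large $n$.
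\end{theorem*}

\begin{proof}
By Lemmas~\ref{plat} and~\ref{straight}, a knot with bridge number $b$ is an $m$-plat with straight warp, where $m=2b-1$. Its weft is a path from $0$ to $m+1$ in $\Omega=\C\setminus\{1,\dots,m\}$, and homotopies of this path in $\Omega$ preserve the knot type.

A \emph{sweep} is a path in $\Omega$ from $0$ to $m+1$, or back, with strictly monotone real part. It passes each puncture once, either in front or behind. The weft is homotopic to a sweep followed by a loop at $m+1$. The group $\pi_1(\Omega,m+1)$ is generated by the standard loops around the punctures. The loop around $i$, in either direction, is a sweep to the left followed by a sweep to the right, which pass in front of everything except that one of them passes behind~$i$. So we may take the weft to be a succession of an odd number of sweeps. The diagram is then a potholder: the warp gives the columns, the sweeps give the rows, and the bridges $[0,1]$ and $[m,m+1]$ give the two corners.

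We can add two rows at the top that pass over all the columns, or two columns on the right that pass under all the rows. Either pair is a finger that Reidemeister~II moves retract. Hence every potholder with at least as many rows and columns carries the knot too.
\end{proof}

\section{Potholder Links}\label{secLinks}

A link has one weft for each component. We let the wefts move one after another, so that different components use different rows and columns of a single potholder.

\begin{theorem*}[\bf\ref{links}]
Every $k$-component link is carried by the union of $k$ parallel copies of $P_n$, for all sufficiently large $n$.
\end{theorem*}

\begin{proof}
Put the link in bridge position, with $m_i+1$ strands in component~$i$. Choose even integers $0<s_1<t_1<\dots<s_k<t_k$ with $t_i=s_i+m_i+1$. As in Lemma~\ref{plat}, arrange that component $i$ is an $m_i$-plat translated by $s_i$, so that its weft runs from $s_i$ to~$t_i$. Straighten all the warp strands, from left to right, as in Lemma~\ref{straight}. That proof applies with $\Omega$ the complement of the strands already straightened, since the warp strand at $j$ is joined by the bridge $[j,j+1]$ to a strand not yet treated.

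Next we comb the braid into $k$ layers, such that only weft $i$ moves in layer~$i$. Suppose that $i-1$ layers have been split off from the bottom, and that the warp and the first $i-1$ wefts are straight in the remainder. There, weft $i$ follows a path $\eta$ in the complement $\Omega$ of these straight strands. Choose a path $\eta'$, homotopic to $\eta$ in~$\Omega$, that also avoids $s_{i+1},\dots,s_k$. Below the remainder insert a layer in which weft $i$ alone moves, along~$\eta'$, followed by the inverse of that layer. Above the first of these two layers weft $i$ traces the null-homotopic loop $\eta'^{-1}\eta$, so by~$(*)$ it can be straightened there. This splits off layer~$i$. After $k$ steps the remainder is straight.

As in Section~\ref{secKnots}, the path in layer $i$ is homotopic to a partial sweep from $s_i$ to the far right, an even number of full sweeps across the whole diagram, and a partial sweep from the far right back to~$t_i$. Taken in order through all the layers, the sweeps alternate in direction, and the first goes to the right. Take any $n$ such that $2n+1$ exceeds both $t_k$ and the total number of sweeps. Draw the $r$th sweep on row $r$ of~$P_n$, and each straight piece at position $j$ on column~$j$. Since the $s_i$ are even, the bridges fall on turns of~$V$. Component $i$ is thus drawn as a subarc of $H$, formed by its sweeps, together with a subarc of~$V$. These subarcs have common endpoints at two double points of~$P_n$, say $p_i$ on column $s_i$ and $q_i$ on column~$t_i$.

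No row or column is used by two components. We may therefore shift component $i$ slightly onto the $i$th parallel copy of~$P_n$ without changing the diagram. The unused part of that copy consists of two loops, one from $p_i$ around the lower left corner and one from $q_i$ around the upper right corner. Insert these $2k$ loops into the diagram one at a time. Let each pass over everything drawn before it, and make it descending at its own crossings. Such a loop is an unknotted arc lying above the rest of the link, so it can be shrunk away, as in the discussion of subcurves in~\cite{EHLN19}. The link type is unchanged, and the diagram now covers all $k$ copies.
\end{proof}

\section{Consequences}

\noindent
{\bf Width and Bridge Number}

\nopagebreak
\begin{corollary*}[\bf\ref{width}]
The least number of columns in a potholder diagram of a knot with bridge number $b$ is $2b-1$.
\end{corollary*}

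\begin{proof}
The proof of Theorem~\ref{knots} gives a diagram with $2b-1$ columns. Conversely, a potholder diagram with $m$ columns lifts to an $m$-plat, with a sweep for each row. This plat has $(m+1)/2$ bridges at the top, so $b\le(m+1)/2$.
\end{proof}

The number of rows is another matter. Each step of Lemma~\ref{straight} complicates the strands not yet treated, and we make no claim about the question from~\cite{EHLN19} of how efficient potholders are. The corollary suggests a variant of that question.

\begin{question*}
Does every knot with bridge number $b$ have a potholder diagram with $2b-1$ columns in which the number of rows is polynomial in its crossing number?
\end{question*}

\medskip\noindent
{\bf Meanders}

\nopagebreak\medskip\noindent
The arcs $H$ and $V$ are simple, and their common endpoints lie on the outer face. So Theorems~\ref{knots} and~\ref{links} imply that all knots and links have standard meander diagrams in the sense of~\cite{EHLN19}. These were the intermediate results of the original proofs.

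\end{document}
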